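\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\PSL}{\mathrm{PSL}}

\begin{document}
\title{Paradoxical decompositions with five pieces for the groups of Monod and Lodha--Moore.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Lodha--Moore group has Tarski number $5$. So has Monod's group $H(A)$ of piecewise projective homeomorphisms of the line, for every subring $A$ of $\R$ with a unit other than $\pm1$, for instance $\R$ and $\Z[\sqrt2]$. The previous upper bound was $25$. The proof is elementary, and counts cosets by merging them into blocks one scale at a time.
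\end{abstract}
\maketitle

\section{Introduction}

A group is nonamenable exactly when it has a paradoxical decomposition, and the least number of pieces in such a decomposition is its Tarski number. This paper belongs to the attempt to compute that number for groups which were not built for the purpose. By a theorem of J\'onsson and Dekker it is $4$ if the group has a nonabelian free subgroup and at least $5$ otherwise (see \cite{W}), so the whole question concerns nonamenable groups without free subgroups. For free Burnside groups of large odd exponent, Ceccherini-Silberstein, Grigorchuk and de la Harpe placed it between $6$ and $14$ in \cite{CGH}. The first exact values beyond $4$ were obtained by Ershov, Golan and Sapir \cite{EGS}, for groups constructed so as to have large cost, and it has recently been shown that every integer $n\geq4$ occurs \cite{All}.

The most concrete nonamenable groups without free subgroups are made of piecewise projective homeomorphisms of the line. Monod introduced a group $H(A)$ of this kind for each subring $A\neq\Z$ of $\R$ in \cite{M}, and Lodha and Moore found a finitely presented one, $G_0$, in \cite{LM}. Lodha \cite{L} proved that these groups have Tarski number at most $25$. As far as we know this is still the best bound in the literature, and the exact value has not been found for any of them. Here is what we prove.

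\medskip
\emph{The Tarski number of the Lodha--Moore group is $5$. The Tarski number of $H(A)$ is $5$ whenever $A$ has a unit other than $\pm1$.}
\medskip

The condition on $A$ holds as soon as $A$ contains an algebraic number not in $\Z$. Both statements come from a theorem about a group $G_\lambda$ with two generators, a dilation and a generator of Thompson's group $F$.

The obvious thing to try is to make Monod's argument quantitative. It rests on the theorem of Carri\`ere and Ghys \cite{CG}, whose source is the existence of free groups of projective maps with generators close to the identity. Using such maps one can choose elements of the group so that finite subgraphs of their Cayley graph are nearly forests. But this does not give five pieces. As in \cite{EGS}, one of the two copies of the group must then be assembled using only $1$ and an element $a$ of infinite order, and that leaves just one spare point in each coset of $\langle a\rangle$. So the graph that matters is the one in which these cosets are collapsed to points. It is not locally finite, and all the conjugates $a^hba^{-h}$ of another translating element $b$ have to be controlled at once.

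We take $a$ to be a dilation, so that these conjugates are copies of $b$ living at all scales. Near a point at scale $h$, the copies at the other scales look like very small parabolic maps. They generate a free product with the copies at scale $h$, and this gives one tree for each scale. The rest is combinatorics. The cosets are merged into blocks, scale by scale, and the trees show that each merger lowers a simple potential. This count gives exactly the inequality that Hall's theorem asks for, which is not enough since the trees only exist after a small part of the graph has been thrown away. What saves the argument is that the scales may be taken in any order. We choose the order adaptively to deal with vertices of high degree, and randomly to gain a fixed margin.

Several tools are borrowed. The use of Hall's theorem follows \cite{CGH} and \cite{EGS}. Changing the absolute value in order to play ping-pong is the idea of Tits \cite{T}. The coupling in section \ref{testpoint} is the correlated sampling of Kleinberg and Tardos \cite{KT} (see also \cite{AS}). We do not use the nonamenability of the groups, so we obtain another proof of it.

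The method does not reach $F$, whose nonamenability has now been proved \cite{OA}, nor the rings whose only units are $\pm1$. We say why at the end.

\section{Some notions of paradoxical decomposition.}

\begin{definition}
A \emph{paradoxical decomposition} of a group $G$ with $m+n$ pieces consists of pairwise disjoint subsets $P_1,\dots,P_m,Q_1,\dots,Q_n$ and elements $g_i,h_j$ of $G$ with
\[G=\bigcup_{i=1}^m g_iP_i=\bigcup_{j=1}^n h_jQ_j.\]
The \emph{Tarski number} $\tau(G)$ is the least possible value of $m+n$.
\end{definition}

One gets the same number by insisting on partitions throughout \cite[Appendix A]{EGS}. A \emph{piecewise projective} homeomorphism of $\R$ will be an increasing homeomorphism which agrees with an element of $\PSL_2(\R)$ on each of finitely many intervals covering $\R$. We need three known facts.
\begin{itemize}
\item[(i)] $\tau(G)\geq4$, with equality if and only if $G$ has a nonabelian free subgroup (J\'onsson and Dekker, see \cite{W}, \cite{EGS}).
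\item[(ii)] If $H$ is a subgroup or a quotient of $G$ then $\tau(G)\leq\tau(H)$ (see \cite{EGS}).
\item[(iii)] The group of all piecewise projective homeomorphisms of $\R$ has no nonabelian free subgroup \cite{M}.
\end{itemize}
By (i) and (iii) all our groups have Tarski number at least $5$. The upper bound will come from the following criterion.

\begin{lemma}\label{hall}
Let $a,b,c$ be elements of a group $H$, with $a$ of infinite order. Suppose that for every finite $Y\subset H$ the set $Y\cup bY\cup cY$ meets at least $|Y|$ cosets $\langle a\rangle g$. Then $\tau(H)\leq5$.
\end{lemma}

\begin{proof}
Let $X,Y\subset H$ be finite and put $N=X\cup aX\cup Y\cup bY\cup cY$. A coset $\langle a\rangle g$ which meets $N$ contains a point of $N\setminus X$. This is clear if it misses $X$, and otherwise we take $a^{k+1}g$, where $k$ is the largest integer with $a^kg\in X$. Hence $|N|\geq|X|+|Y|$.

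By Hall's marriage theorem for arbitrary families of finite sets, there are injections $f,f':H\to H$ with disjoint images such that $f(g)\in\{g,ag\}$ and $f'(g)\in\{g,bg,cg\}$. Put
\[P_\gamma=\{\gamma g:f(g)=\gamma g\},\qquad Q_\gamma=\{\gamma g:f'(g)=\gamma g\}.\]
Repeated translating elements, if there are any, are listed only once. The sets $P_1,P_a,Q_1,Q_b,Q_c$ are then disjoint, and
\[H=P_1\cup a^{-1}P_a=Q_1\cup b^{-1}Q_b\cup c^{-1}Q_c.\qedhere\]
\end{proof}

Thus each element of $Y$ gives a triple of cosets, and we must show that there are at least as many cosets as triples.

\section{Counting triples.}\label{counting}

There are no groups in this section. The colours below will eventually be the scales.

\subsection{Configurations and markings.}

Let $S$ be a finite set of \emph{colours} and $(e_h)_{h\in S}$ the standard basis of $\Z^S$.

\begin{definition}
A \emph{configuration} consists of a finite set $V$ of vertices, a \emph{position} function $y:V\to\Z^S$, and a set $\T$ of ordered triples of vertices, each with a colour. We require that
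\[y(v_1)=y(v_0)+e_h,\qquad y(v_2)=y(v_0)+3e_h\]
for every triple $(v_0,v_1,v_2)$ of colour $h$, and that no vertex occupy the same place in two triples of the same colour.
\end{definition}

We write $\T_h$ for the set of triples of colour $h$. A subset $\X\subset\T$ divides $V$ into \emph{components}, two vertices being joined when they lie in a common triple of $\X$. A vertex in no triple of $\X$ is a component by itself. Note that the coordinate $y_h$ is constant on each component of $\T\setminus\T_h$.

A component $K$ of $\T_h$ which is not a single vertex will be called a \emph{cluster} of colour $h$, and $e(K)$ will be the number of triples of colour $h$ in it. A triple is \emph{solitary} if it meets no other triple of its colour, that is, if its cluster has $e(K)=1$.

\begin{definition}
A \emph{marking} of a configuration is a family of subsets $M_h\subset V$, $h\in S$, with the following properties.
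\begin{itemize}
\item[(M1)] Two vertices of $M_h$ in the same component of $\T\setminus\T_h$ have the same position.
\item[(M2)] A cluster $K$ of colour $h$ has $2e(K)+1$ vertices, and all but at most one of them lie in $M_h$.
\end{itemize}
\end{definition}

One should picture a rooted tree for each colour $h$, with the components of $\T\setminus\T_h$ sitting at some of its nodes. The marked vertices are those through which one leaves a component in the direction of the root.

For the rest of this section we fix a configuration with a marking.

\subsection{A first count.}

\begin{definition}
For $C\subset V$ let $m(C)$ be the largest number of vertices of $C$ having the same position. The \emph{potential} of $\X\subset\T$ is
\[\Phi(\X)=\sum_C m(C),\]
the sum being over the components of $\X$.
\end{definition}

Thus $\Phi(\emptyset)=|V|$, and $\Phi$ is never negative.

\begin{lemma}\label{sidon}
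Every cluster $K$ satisfies $m(K)\leq(2e(K)+1)/3$.
\end{lemma}

\begin{proof}
Let $h$ be the colour of $K$; we consider only triples of this colour. Let $Z\subset K$ consist of $m=m(K)$ vertices with the same position. A triple contains at most one of them. Suppose that two different triples meet at $v$ and contain $z,z'\in Z$ respectively. Since $v$ occupies different places in them, the integer $y_h(z)-y_h(v)=y_h(z')-y_h(v)$ lies in two of the sets
\[\{0,1,3\},\qquad\{-1,0,2\},\qquad\{-3,-2,0\}.\]
So it is $0$, and $z=v=z'$. The triples which meet $Z$ therefore form $m$ connected families with disjoint vertex sets, and there are at least $m$ of these triples. Adding a triple lowers the number of connected families by at most two. As $K$ is connected, $e(K)\geq m+(m-1)/2$.
\end{proof}

This is the only place where the number $3$ in the definition of a configuration matters.

\begin{lemma}\label{drop}
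If $\X\subset\T$ contains no triple of colour $h$, then
\[\Phi(\X)-\Phi(\X\cup\T_h)\geq|\T_h|+\tfrac16\,n_h,\]
where $n_h$ is the number of triples of colour $h$ which are not solitary.
\end{lemma}

\begin{proof}
Let $C$ be a component of $\X\cup\T_h$ and $p$ a position taken by $m(C)$ of its vertices. Let $C_1,\dots,C_k$ be the components of $\X$ inside $C$. The coordinate $y_h$ is constant on each of them. Let $J$ be the set of $j$ for which this constant is $p_h$. Then
\[m(C)\leq\sum_{j\in J}m(C_j).\]

Now count the vertices $v\in C\cap M_h$ with $y_h(v)\neq p_h$. They lie in the $C_j$ with $j\notin J$, and by (M1) there are at most $m(C_j)$ of them in $C_j$. On the other hand, let $K\subset C$ be a cluster of colour $h$. The vertices of $K$ with $y_h=p_h$ all have the same position, so there are at most $m(K)$ of these. By (M2) and lemma \ref{sidon}, $K$ contains at least
\[2e(K)-m(K)\geq e(K)+\tfrac13(e(K)-1)\]
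of the vertices being counted. The clusters of colour $h$ are disjoint, so
\[\sum_{j=1}^km(C_j)-m(C)\geq\sum_{j\notin J}m(C_j)\geq\sum_{K\subset C}\Big(e(K)+\tfrac13(e(K)-1)\Big).\]
Sum over $C$ and use $(e-1)/3\geq e/6$ for $e\geq2$.
\end{proof}

Adding the colours one after another we obtain:

\begin{corollary}\label{first}
$|V|\geq|\T|+\frac16 n$, where $n$ is the number of triples which are not solitary.
\end{corollary}

If most triples are solitary this leaves no margin, and we will need one. The first step towards it is to show that few triples contain two vertices of high degree.

\subsection{Vertices of high degree.}

\begin{lemma}\label{graph}
Let $\Gamma$ be a graph with vertex set $U\subset V$, obtained by choosing some solitary triples and joining two vertices of each by an edge. Then $\Gamma$ has at most $3|U|$ edges.
\end{lemma}

\begin{proof}
Give each edge the colour of its triple. Edges of the same colour are disjoint. The positions of the ends of an edge of colour $h$ differ in the coordinate $h$ and in no other, and by (M2) at least one end is in $M_h$.

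Write $\delta_p$ for the indicator function of $p\in\Z^S$. Call a finitely supported function $w:\Z^S\to\{0,1,2,\dots\}$ \emph{admissible} if either its total mass is at most $3$, or $w=3\delta_p+\delta_{p'}$ with $p\neq p'$. We show by induction on the number $e(\Gamma)$ of edges that
\begin{equation}\label{weights}
e(\Gamma)+\sum_{v\in U}w(y(v))\leq3|U|
\end{equation}
whenever $\Gamma$ is connected and $w$ is admissible. The lemma is the case $w=0$, summed over components.

If there are no edges, (\ref{weights}) holds because $w\leq3$. Otherwise $y(U)$ has at least two elements. Setting $w$ equal to $0$ off $y(U)$ keeps it admissible. If its support then has at most one element, we enlarge $w$ to $3\delta_p+\delta_{p'}$ with distinct $p,p'\in y(U)$. So we may suppose that the support of $w$ lies in $y(U)$ and has at least two elements. Choose a colour $h$ such that the coordinate $h$ is not constant on this support. Since $\Gamma$ is connected it has edges of colour $h$. Remove them, and let $\Gamma_j$, with vertex sets $U_j$, be the components of what is left. On each $U_j$ the coordinate $y_h$ is constant.

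We will assign each removed edge to one of its ends. Then each vertex receives at most one edge. It is enough to find admissible functions $w_j$ such that
\[w_j(y(v))\geq w(y(v))+\#\{\text{edges assigned to }v\}\qquad(v\in U_j),\]
for then (\ref{weights}) follows by adding the inequalities for the pairs $\Gamma_j,w_j$.

Case (1): $w$ has mass at most $3$. Assign each removed edge to an end in $M_h$. By (M1), the vertices of $U_j$ which receive an edge have a common position $o_j$. By the choice of $h$, the restriction of $w$ to $y(U_j)$ has mass at most $2$. Let $w_j$ be this restriction plus $\delta_{o_j}$. Here and below the term $\delta_{o_j}$ is omitted if there are no such vertices.

Case (2): $w=3\delta_p+\delta_{p'}$, so that $p_h\neq p'_h$. If a removed edge has an end with position $p$, assign it to its other end. Assign each of the remaining removed edges to an end in $M_h$. By (M1), the vertices of $U_j$ receiving an edge of this second kind have a common position $o_j$, and $o_j\neq p$.

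If $y_h=p_h$ on $U_j$, then $U_j$ receives no edge of the first kind and has no vertex with position $p'$. We take $w_j=3\delta_p+\delta_{o_j}$. Otherwise $U_j$ has no vertex with position $p$. Its vertices receiving an edge of the first kind all have the position $r_j$ obtained from $p$ by replacing $p_h$ with the value of $y_h$ on $U_j$. We take $w_j=\delta_{p'}+\delta_{r_j}+\delta_{o_j}$.
\end{proof}

\subsection{A count with room to spare.}

\begin{theorem}\label{count}
A configuration which has a marking satisfies
\[|V|\geq\Big(1+\frac1{4000}\Big)|\T|.\]
\end{theorem}

\begin{proof}
If at least $|\T|/8$ triples are not solitary this follows from corollary \ref{first}. So suppose that fewer are.

Call a vertex \emph{high} if it lies in more than $72$ triples, and \emph{low} otherwise. There are at most $3|\T|/72$ high vertices. By lemma \ref{graph}, at most $9|\T|/72=|\T|/8$ solitary triples contain two high vertices. Hence at least $\frac34|\T|$ triples are solitary and contain two low vertices. Call these \emph{good}, and in each of them select two low vertices.

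Declare each colour \emph{early} with probability $\theta=1/864$, independently. Let $\mathcal E$ be the set of triples with an early colour. Let $\X$ be the set of good triples in $\mathcal E$ whose two selected vertices lie in no other triple of $\mathcal E$. The other triples through the selected vertices of a good triple number at most $144$, and none has its colour. So a good triple belongs to $\X$ with probability at least $\theta(1-144\theta)=\frac56\theta$. The expectation of $2|\X|-|\mathcal E|$ is therefore at least
\[\Big(2\cdot\frac56\cdot\frac34-1\Big)\theta|\T|=\frac{|\T|}{3456}.\]
Fix a choice of early colours for which $2|\X|-|\mathcal E|\geq|\T|/3456$.

Two triples of $\X$ can meet only at a vertex which is selected in neither. So a component of $\X$ with $k\geq1$ triples consists of $k$ triples through one vertex, otherwise disjoint. They are solitary, so their colours are distinct, and the $2k+1$ vertices of the component have distinct positions. It follows that $\Phi(\X)=|V|-2|\X|$.

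Starting from $\X$, add the sets $\T_h$ for the colours $h$ which are not early, one at a time. Lemma \ref{drop} gives $\Phi(\X)\geq|\T|-|\mathcal E|$. Thus $|V|\geq|\T|+2|\X|-|\mathcal E|$.
\end{proof}

\section{The groups $G_\lambda$.}

\subsection{Three elements and their conjugates.}

\begin{definition}
For a real number $\lambda>1$, let $G_\lambda$ be the group of homeomorphisms of $(0,\infty)$ generated by the dilation $x\mapsto\lambda x$ and
\[s(x)=\begin{cases}x/(1-x)&0<x\leq1/2,\\ 3-1/x&1/2\leq x\leq1,\\ x+1&1\leq x.\end{cases}\]
\end{definition}

Products are compositions, read from right to left. Let $q\geq6$ be a positive integer power of $\lambda$, to be chosen large, and let $\eps=1/q$. We define elements of $G_\lambda$ by
\[u(x)=\eps\,s(x/\eps),\qquad a(x)=q^2x,\qquad b=s^{-1}us,\qquad c=s^{-2}u^3s^2,\]
and put $b_k=a^kba^{-k}$ and $c_k=a^kca^{-k}$ for $k\in\Z$.

We will use four projective coordinates, each named after its pole:
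\[z_\infty(x)=x,\qquad z_0(x)=-\frac1x,\qquad z_1(x)=\frac x{1-x},\qquad z_{1/2}(x)=\frac x{1-2x}.\]
Let $U_r(t)$ be the projective map which adds $t$ to the coordinate $z_r$.

\begin{lemma}\label{local}
Let $t_k=\eps^{|2k-1|}$. On the interval $[1/7,1/4]$ we have
\[\begin{array}{lll}
b_k=U_\infty(t_k),&c_k=U_\infty(3t_k)&\text{ for }k<0,\\
b_0=U_1(t_0),&c_0=U_{1/2}(3t_0),&\\
b_k=U_0(t_k),&c_k=U_0(3t_k)&\text{ for }k>0.
\end{array}\]
\end{lemma}

\begin{proof}
Note that $u(x)=x+\eps$ for $x\geq\eps$. On $[1/7,1/4]$ we have $s=z_1$ and $s^2=z_{1/2}$, with values in $[1/6,1/2]$. Applying $u$ or $u^3$ adds $\eps$ or $3\eps$, and the result is at most $1$. On $(0,1]$ we have $s^{-1}=z_1^{-1}$ and $s^{-2}=z_{1/2}^{-1}$. This gives the case $k=0$.

For $x\geq1$ we have $b(x)=x+\eps$ and $c(x)=x+3\eps$. If $k<0$ then $a^{-k}$ takes our interval into $[1,\infty)$, so $b_k$ and $c_k$ add $q^{2k}\eps=t_k$ and $3t_k$.

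Finally, $s$ adds $1$ to $z_0$ where $z_0\leq-2$, and $u$ adds $q$ to $z_0$ where $z_0\leq-2q$. So $b$ and $c$ add $q$ and $3q$ to $z_0$ where $z_0\leq-4q^2$. If $k>0$ then $a^{-k}$ multiplies $z_0$ by $q^{2k}$ and takes our interval into that region. Hence $b_k$ and $c_k$ add $q^{1-2k}=t_k$ and $3t_k$ to $z_0$.
\end{proof}

\subsection{Small parabolics are free.}

From now on $L=30000$. Call a real number a \emph{parameter} if it equals $P(\eps)$ for a nonzero polynomial $P$ with $P(0)=0$ and with integer coefficients of absolute value less than $L$.

\begin{lemma}\label{pingpong}
The following holds for all sufficiently large $q$. If $n\geq1$, if $r_1,\dots,r_n\in\{\infty,0,1,1/2\}$ satisfy $r_i\neq r_{i+1}$, and if $\xi_1,\dots,\xi_n$ are parameters, then $U_{r_n}(\xi_n)\cdots U_{r_1}(\xi_1)\neq1$.
\end{lemma}

\begin{proof}
The field $\Q(\lambda)$ has an absolute value $|\cdot|_*$ with $|\lambda|_*<1$. If $\lambda$ is algebraic this follows from the product formula, since $\lambda>1$. If it is transcendental, use the embedding in $\R$ which sends $\lambda$ to $1/\lambda$.

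In the projective line over $\Q(\lambda)$ let $D_r$ consist of $r$ and the points $x$ with $|z_r(x)|_*>R$. As $R\to\infty$ these sets run through a basis of neighbourhoods of $r$ for the topology of $|\cdot|_*$. So we can fix $R$, independently of $q$, for which the four sets are disjoint and none contains $-1$. If $|\xi|_*>2R$ then $U_r(\xi)$ maps the complement of $D_r$ into $D_r$. A product as in the statement therefore moves $-1$ into $D_{r_n}$, provided that every parameter has $|\xi|_*>2R$.

Choose $0<\alpha\leq\beta$ with $\alpha\leq|j|_*\leq\beta$ for all integers $0<|j|<L$. If $P$ is as above and has degree $d\geq1$, then
\[|P(\eps)|_*\geq|\eps|_*^d\Big(\alpha-\frac\beta{|\eps|_*-1}\Big).\]
As $q$ runs through the powers of $\lambda$ we have $|\eps|_*\to\infty$. So for large $q$ the right side exceeds $2R$ for all $d\geq1$.
\end{proof}

\subsection{Common test points.}\label{testpoint}

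Let $W\subset G_\lambda$ and $S\subset\Z$ be finite. A \emph{pattern} on $(W,S)$ will be a set $E$ of pairs $(k,g)\in S\times W$ such that $b_kg$ and $c_kg$ also lie in $W$. We think of $(k,g)$ as the triple $(g,b_kg,c_kg)$ with colour $k$. Let $I=[1/6,1/5]$.

\begin{definition}
A pattern $E$ is \emph{coherent} if for each $h\in S$ there is a function $x_h:W\to(0,\infty)$ such that $g(x_h(g))\in a^h(I)$ for all $g\in W$, and
\[x_h(g)=x_h(b_kg)=x_h(c_kg)\qquad\text{for all }(k,g)\in E.\]
\end{definition}

So in a coherent pattern, the elements of a connected component all send one and the same point into the interval $a^h(I)$.

\begin{lemma}\label{clean}
For all sufficiently large $q$, every pattern $E$ contains a coherent pattern $E'$ on the same $(W,S)$ with $|E'|\geq(1-10^{-4})|E|$.
\end{lemma}

\begin{proof}
We first recall the coupling. Let $\mu_1,\dots,\mu_n$ be probability measures on the line, $\nu$ their average, and $f_i=d\mu_i/d\nu\leq n$. Take independent samples $(X_j,T_j)$, $j\geq1$, from the product of $\nu$ and the uniform measure on $[0,n]$. Let $x_i=X_j$ for the first $j$ with $T_j<f_i(X_j)$. Then $x_i$ has law $\mu_i$. If $\mu_i$ and $\mu_l$ are at total variation distance $d$, the same $j$ is used for both with probability
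\[\frac{\int\min(f_i,f_l)\,d\nu}{\int\max(f_i,f_l)\,d\nu}=\frac{1-d}{1+d}\geq1-2d.\]

Let $Z$ be uniformly distributed on $I$. For each $h\in S$ apply the coupling to the laws of $g^{-1}a^h(Z)$, $g\in W$, and call the resulting points $x_h(g)$. Almost surely $g(x_h(g))\in a^h(I)$.

The total variation distance between the laws for $g$ and $b_kg$ equals the distance between the laws of $Z$ and $b_{k-h}^{-1}(Z)$. Each $U_r(t)$ is within $O(|t|)$ of the identity in the $C^1$ norm on $[1/7,1/4]$, an interval with $I$ in its interior. So for large $q$ lemma \ref{local} shows that $b_{k-h}^{-1}$ agrees on $I$ with some $U_r(-t_{k-h})$, and the distance is at most $Ct_{k-h}$ for an absolute constant $C$. The same holds for $c_k$, after enlarging $C$.

Delete $(k,g)$ from $E$ if for some $h\in S$ the points $x_h(g)$, $x_h(b_kg)$, $x_h(c_kg)$ are not all equal. This has probability at most
\[4C\sum_{j\in\Z}t_j=\frac{8C\eps}{1-\eps^2},\]
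which is less than $10^{-4}$ for large $q$, whatever $W$, $S$ and $E$ may be. What remains is coherent, and for some outcome it has the required size.
\end{proof}

We now fix $q$ so that lemmas \ref{pingpong} and \ref{clean} both hold.

\subsection{Construction of the marking.}

A pattern does not come with a position function, so we supply one by taking a product with a box.

\begin{definition}
The \emph{lift} of a pattern $E$ on $(W,S)$ is the configuration with $V=W\times\{0,\dots,L-1\}^S$, with the second projection as position, and with a triple
\[\big((g,p),\ (b_kg,p+e_k),\ (c_kg,p+3e_k)\big)\]
of colour $k$ for each $(k,g)\in E$ and each $p$ in the box with $p_k\leq L-4$.
\end{definition}

A triple is determined by its colour and the vertex in any one of its places, so this is indeed a configuration. It satisfies
\begin{equation}\label{sizes}
|V|=L^{|S|}|W|,\qquad|\T|=(1-3/L)L^{|S|}|E|=(1-10^{-4})L^{|S|}|E|.
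\end{equation}

\begin{proposition}\label{marking}
The lift of a coherent pattern has a marking.
\end{proposition}

\begin{proof}
For each triple $(v_0,v_1,v_2)$ of colour $k$, draw an edge labelled $\mathbf b_k$ from $v_0$ to $v_1$ and an edge labelled $\mathbf c_k$ from $v_0$ to $v_2$. A walk in this graph spells a word in these letters and their inverses, which we write from right to left.

Fix $h\in S$. Let $B_-$ and $B_+$ be the free abelian groups on the $e_k$ with $k<h$ and $k>h$ respectively, and form the free product
\[\Pi=B_-*\langle\mathbf b_h\rangle*\langle\mathbf c_h\rangle*B_+,\]
the two middle factors being infinite cyclic. A word defines an element of $\Pi$ if we send $\mathbf b_k$ to $e_k$ and $\mathbf c_k$ to $3e_k$ for $k\neq h$. We claim that \emph{the word of a closed walk is trivial in $\Pi$.}

Let $\rho:\Pi\to\PSL_2(\R)$ be the homomorphism with
\begin{gather*}
\rho(e_k)=U_\infty(t_{k-h})\ \ (k<h),\qquad\rho(e_k)=U_0(t_{k-h})\ \ (k>h),\\
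\rho(\mathbf b_h)=U_1(\eps),\qquad\rho(\mathbf c_h)=U_{1/2}(3\eps).
\end{gather*}
Let $g_0,g_1,\dots,g_n=g_0$ be the first coordinates of the vertices of a closed walk. By coherence there is a point $x$ with $a^{-h}g_i(x)\in I$ for all $i$. Apply lemma \ref{local} at the initial vertex of each edge of the walk. It shows that in a neighbourhood of $x$,
\[a^{-h}g_i=\rho(\ell_i)\circ a^{-h}g_{i-1},\]
where $\ell_i$ is the $i$th letter of the word. So the element $\omega\in\Pi$ defined by the word has $\rho(\omega)=1$ on an interval, and hence $\rho(\omega)=1$.

Suppose that $\omega\neq1$. We reach its normal form by starting from the single letters, and repeatedly merging two neighbouring subwords when their images lie in the same free factor (in particular when one of them is trivial). So each syllable of the normal form is the image of the word of a subwalk. Under the homomorphism $\Pi\to\Z^S$ with $e_k\mapsto e_k$, $\mathbf b_h\mapsto e_h$, $\mathbf c_h\mapsto3e_h$, that syllable goes to the difference of the positions of the ends of the subwalk. This difference has all its coordinates less than $L$ in absolute value. It is not zero, because the homomorphism is injective on each factor. The exponents $|2(k-h)-1|$ are distinct for $k<h$, and also for $k>h$. Hence $\rho$ takes each syllable to a map $U_r(\xi)$ with $\xi$ a parameter, and different factors give different $r$. Lemma \ref{pingpong} now says that $\rho(\omega)\neq1$. This contradiction proves the claim.

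Let $\mathbb F$ be the free group on $\mathbf b_h,\mathbf c_h$ and let $B=B_-\times B_+$, so that $\mathbb F*B$ is a quotient of $\Pi$. Choose a base vertex in each component of $\T$. By the claim we may define $\pi:V\to\mathbb F*B$ by sending $v$ to the image of the word of any walk from the base vertex to $v$. Let
\[M_h=\{v\in V:\text{the normal form of }\pi(v)\text{ does not begin with a syllable in }B\},\]
where the beginning is on the left.

Suppose that $v,v'\in M_h$ lie in the same component of $\T\setminus\T_h$. Then $y(v')-y(v)$ is an element $\beta$ of $B$, and $\pi(v')=\beta\pi(v)$. A coset $B\omega$ has exactly one element which does not begin with a syllable in $B$. So $\beta$ is trivial, which is (M1).

Let $K$ be a cluster of colour $h$. Then $\pi(K)$ lies in one coset $\mathbb F\omega$. Moreover $\pi$ is injective on $K$: two vertices with the same image are joined by a walk whose word is trivial in the free group $\mathbb F$, and such a word changes neither the element of $W$ nor the position. So the $2e(K)$ edges of colour $h$ in $K$ map to distinct edges of the Cayley tree of $\mathbb F$, and they form a subtree. Thus $K$ has $2e(K)+1$ vertices. All elements of $\mathbb F\omega$ but one begin with a syllable in $\mathbb F$, and this gives (M2).
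\end{proof}

\subsection{Five pieces.}

\begin{theorem}\label{main}
For every real $\lambda>1$ the group $G_\lambda$ has Tarski number $5$.
\end{theorem}

\begin{proof}
Extending its elements by the identity makes $G_\lambda$ a group of piecewise projective homeomorphisms of $\R$, so $\tau(G_\lambda)\geq5$. By (ii) it remains to check the hypothesis of lemma \ref{hall} in $H=\langle a,b,c\rangle$.

Every element of $H$ is affine for large $x$, with slope a power of $q^2$. Let $H_0$ be the normal subgroup on which that slope is $1$. It contains all the $b_k$ and $c_k$, and it meets each coset $\langle a\rangle g$ exactly once.

Let $Y\subset H$ be finite. Write each element of $Y$ as $a^{-k}g$ with $g\in H_0$, and let $E$ be the set of pairs $(k,g)$ so obtained, so that $|E|=|Y|$. The cosets of $a^{-k}g$, $ba^{-k}g$ and $ca^{-k}g$ meet $H_0$ in $g$, $b_kg$ and $c_kg$. Let $W$ be the set of all these elements and $S$ the set of integers $k$ that occur. Then $E$ is a pattern on $(W,S)$, and $|W|$ is the number of cosets met by $Y\cup bY\cup cY$.

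Take a coherent $E'\subset E$ as in lemma \ref{clean}. By proposition \ref{marking} we may apply theorem \ref{count} to its lift, and (\ref{sizes}) gives
\[|W|\geq\Big(1+\frac1{4000}\Big)(1-10^{-4})|E'|\geq\Big(1+\frac1{4000}\Big)(1-10^{-4})^2|Y|\geq|Y|.\qedhere\]
\end{proof}

\section{Special choices of $\lambda$.}

\subsection{Groups containing $G_\lambda$.}

Let $P(\Z)$ be the group of piecewise projective homeomorphisms of $\R$ with pieces in $\PSL_2(\Z)$ and rational breakpoints. By an observation of Thurston it is a copy of $F$, generated by $t\mapsto t+1$ and by $s$ extended by the identity (see \cite{CFP}, \cite{LM}). Define
\[d_\lambda(t)=\frac{\lambda t}{1+(\lambda-1)t}\quad\text{for }0\leq t\leq1,\qquad d_\lambda(t)=t\quad\text{otherwise}.\]

\begin{proposition}\label{contain}
Let $G$ be a group of piecewise projective homeomorphisms of $\R$ containing $P(\Z)$ and $d_\lambda$ for some $\lambda>1$. Then $G$ and its commutator subgroup have Tarski number $5$.
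\end{proposition}

\begin{proof}
The map $z_1\in\PSL_2(\Z)$ takes $(0,1)$ onto $(0,\infty)$. Conjugate $G_\lambda$ by it and extend by the identity. Then $s$ becomes an element of $P(\Z)$ and the dilation becomes $d_\lambda$. So $G$ contains a copy of $G_\lambda$ supported in $[0,1]$. If $g$ is in this copy and $\sigma(t)=t+1$, the commutator $g\sigma g^{-1}\sigma^{-1}$ agrees with $g$ on $[0,1]$. These commutators therefore generate a subgroup of $[G,G]$ which maps onto $G_\lambda$. By theorem \ref{main} and (i)--(iii), $5\leq\tau(G)\leq\tau([G,G])\leq5$.
\end{proof}

\subsection{The choice $\lambda=2$.}

The Lodha--Moore group $G_0$ is by definition generated by the two generators of $P(\Z)$ above and the map which is $2t/(1+t)$ on $[0,1]$ and the identity elsewhere \cite{LM}. That map is $d_2$.

\begin{corollary}
The Lodha--Moore group has Tarski number $5$.
\end{corollary}

\subsection{Squares of units.}

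For a subring $A$ of $\R$, Monod's group $H(A)$ consists of the piecewise projective homeomorphisms of $\R$ whose pieces are in $\PSL_2(A)$ and whose breakpoints, on the projective line, are fixed points of hyperbolic elements of $\PSL_2(A)$ \cite{M}.

\begin{corollary}
If $A$ has a unit other than $\pm1$, then $H(A)$ has Tarski number $5$. This is the case whenever $A$ contains an algebraic number which is not in $\Z$.
\end{corollary}

\begin{proof}
We may take the unit $\eta$ to be greater than $1$. The diagonal matrix with entries $\eta,\eta^{-1}$ is hyperbolic and fixes $\infty$. Conjugating it by $\PSL_2(\Z)$, we see that all points of $\Q\cup\{\infty\}$ are permitted as breakpoints. So $H(A)$ contains $P(\Z)$ and $d_{\eta^2}$, and proposition \ref{contain} applies.

If $A$ contains a rational number with denominator $n>1$ in lowest terms, then $n$ is a unit of $A$. If it contains an irrational algebraic number, then it contains an order in a real number field of degree at least $2$, and this has infinitely many units by Dirichlet's theorem.
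\end{proof}

\subsection{Remarks.}

Three questions are left open.

1) What is the Tarski number of $F$? In our proof a triple at one scale leaves a small but nonzero trace at every other scale, and this is where (M1) comes from. It is possible because the germs of $a$ and $b$ at the ends of the half-line do not commute. In $F$ the groups of germs are abelian, so the germs of the conjugates $a^kba^{-k}$ at a common fixed point do not remember $k$.

2) What happens for $H(A)$ when $A\neq\Z$ has no units but $\pm1$, for instance when $A=\Z[\pi]$? The germs at $\infty$ are then translations, and the same difficulty appears.

3) The translating elements are explicit once $q$ is chosen, but the five pieces are produced by Hall's theorem. Can they be described directly, for example in terms of the tree diagrams of \cite{LM}?

\end{document}
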